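# A short proof of bounded verbal width in arithmetic Chevalley groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gvozdevsky proved that the width of every word in a simply connected Chevalley group of rank at least 2, over a localisation of a ring of algebraic integers, is bounded in terms of the root system and the degree of the number field. We give a direct proof whose only global arithmetic input is Dirichlet's theorem on primes in progressions. It removes his hypothesis on residue fields in types $C_2$ and $G_2$, and it gives a bound exponential in the degree.

## 1. Introduction

For a word $w$ and a group $\Gamma$, let $w(\Gamma)$ be the set of values of $w$ in $\Gamma$ together with their inverses. The *width* of $w$ in $\Gamma$ is the least $L$ such that $w(\Gamma)^L=\langle w(\Gamma)\rangle$.

Throughout, $\Phi$ is a reduced irreducible root system of rank $r\ge2$, and $G$ is the simply connected Chevalley group scheme of type $\Phi$. Further, $K$ is a number field of degree $d$, $\mathcal O$ is its ring of integers, and $R\subseteq K$ is any localisation of $\mathcal O$.

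**Theorem.** *There is a constant $C_\Phi$, depending only on $\Phi$, such that every word has width at most $C_\Phi^{\,d}$ in $G(R)$.*

**Previous work.** Avni and Meiri [AM] bounded the width of all words in $\mathrm{SL}_n(\mathbb Z)$, $n\ge3$. Gvozdevsky [G, Theorem 1.1] obtained an unspecified bound $C(\Phi,d)$ for $G(R)$. For $\Phi=C_2,G_2$ he assumed that $R$ has no residue field with two elements. Explicit bounded generation results for relative elementary subgroups are also known [T], but their bounds involve the discriminant of $K$.

**What is new.** The theorem contains Gvozdevsky's, drops the residue field hypothesis, and controls the dependence on $d$. The main contribution is the proof, which dispenses with the deep results used in [G].

| Used in [G] | Used here |
|---|---|
| Matsumoto's stability theorem, with a bound extracted from its proof | Bruhat decomposition and the Chinese remainder theorem (§4) |
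| Carter–Keller–Paige theory, Trost's symplectic version of it, ultraproducts, and the congruence subgroup theorem | One identity valid in all types, and Dirichlet's theorem (§5) |
| Abe's classification of normal subgroups, generic elements, and the Sinchuk–Smolensky decomposition | A few commutators (§3) and a comparison of two volumes (§6) |

The plan of treating a congruence subgroup and the local groups separately comes from [AM]. So do the start of Lemma 1 and the idea of differentiating a product of conjugates. The use of primes in Lemma 5 adapts ideas of Bass–Milnor–Serre [BMS], Carter–Keller [CK] and Carter–Keller–Paige (see [M]). Lemma 4 is a type-free form of both the multiplicativity of Mennicke symbols and Nica's swindle lemma [Ni].

## 2. Preliminaries

### Small sets

A quantity is *bounded* if it is at most $C^d$ for some $C$ depending only on $\Phi$. We may assume $w\ne1$. Put $\Gamma=G(R)$ and $X=w(\Gamma)$.

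The distance between $g,h\in\Gamma$ is the least $n$ with $g^{-1}h\in X^n$, or $\infty$ if there is none. It is bi-invariant, because $X$ is invariant under conjugation. Write $g\approx h$ if the distance is bounded. We may multiply or chain a bounded number of such relations. If $g\approx1$, then $[g,h]=ghg^{-1}h^{-1}\approx1$ for every $h$.

Call a set *small* if it is covered by a bounded number of balls of bounded radius. The following hold in any group.

* **(S1)** A product of two small sets is small, by bi-invariance.
* **(S2)** Let $n$ be bounded. If among any $n+1$ elements of a set there are two with $g\approx h$, then the set is small. Indeed, centre the balls at a maximal separated subset.
* **(S3)** If $\langle X\rangle$ is small, then the width is bounded. Indeed, the distances from $1$ attained on $\langle X\rangle$ form an initial segment of $\{0,1,2,\dots\}$, and a ball of radius $\rho$ accounts for at most $2\rho+1$ of them.

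### Chevalley groups

We use the basic structure theory [St, Co], with the usual notation $T$, $B^\pm$, $U^\pm$, $x_\alpha(t)$, $h_\alpha(t)$ and $\varphi_\alpha:\mathrm{SL}_2\to G$. We abbreviate $\varphi_\alpha(A)$ to $A_\alpha$. Let $\alpha$ be a simple root.

* **(C1)** If $\gamma\neq\pm\alpha$, then $[A_\alpha,x_\gamma(t)]$ lies in $U^+$ or $U^-$. This holds because a Levi subgroup normalises the unipotent radical.
* **(C2)** Each $x_{\pm\alpha}(t)$ is a product of seven root elements with roots other than $\pm\alpha$. To see this, conjugate it by $x_\beta(1)x_{-\beta}(-1)x_\beta(1)$, where $\beta$ is a simple root adjacent to $\alpha$.

### Primes

A *prime* is a generator of a nonzero prime ideal of $\mathcal O$. It may be a unit in $R$.

**Dirichlet's theorem** [Ne, VII.13.2]. *Every invertible residue class modulo a nonzero ideal of $\mathcal O$ contains infinitely many pairwise non-associate primes.*

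The same holds modulo a nonzero ideal $I$ of $R$, since $R/I=\mathcal O/(I\cap\mathcal O)$.

## 3. Root elements

**Lemma 1.** *There is a positive integer $q$, depending on $w$, such that $x_\gamma(t)\approx1$ for all $\gamma\in\Phi$ and $t\in qR$.*

*Proof.* The group $\mathrm{SL}_2(\mathbb Z)$ contains free groups of every finite rank, so $w$ has a value $A$ of infinite order in it. For a simple root $\alpha$, the element $A_\alpha\in X$ is not central in $G(\mathbb C)$. So it fails to commute with some $x_\gamma(1)$, and by (C2) we may take $\gamma\ne\pm\alpha$. By (C1) we obtain $1\ne u\in U^\pm(\mathbb Z)$ with $u\approx1$.

The group $U^\pm(\mathbb Z)$ is nilpotent of class at most $|\Phi^+|$, and its centre is a long root subgroup. Further commutators therefore give $x_\gamma(n)\approx1$ for a long root $\gamma$ and an integer $n>0$. Roots of equal length are conjugate under the Weyl group. So this relation holds for all long $\gamma$, and it suffices to prove the lemma for one root of each length.

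Let $\gamma,\delta$ be a base of a rank two subsystem, with $\gamma$ long. For $t\in R$ put $y(t)=[x_\gamma(n),x_\delta(t)]\approx1$, and apply the commutator formula.

* In $A_2$ we have $y(t)=x_{\gamma+\delta}(\pm nt)$. This settles the simply laced systems and the long roots of $G_2$.
* In $B_2$ we have $y(t)=x_{\gamma+\delta}(\pm nt)x_{\gamma+2\delta}(\pm nt^2)$. Hence $y(t)y(-t)^{-1}=x_{\gamma+\delta}(\pm2nt)$ and $[y(t),x_\delta(1)]=x_{\gamma+2\delta}(\pm2nt)$. This settles the doubly laced systems.
* In $G_2$, the element $[y(t),x_\delta(1)]$ is $x_{\gamma+2\delta}(\pm2nt)$ times two long root elements with parameters in $nR$. This settles the short roots of $G_2$.

Thus $q=2n$ works. ∎

If $R=K$, the theorem now follows from the Bruhat decomposition. So assume $R\neq K$. Replacing $q$ by a multiple, we assume that **$q$ is a cube and is not a unit in $R$**. In particular, elements congruent to $1$ modulo $q$ are nonzero.

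Let $\Gamma(q)$, $U^\pm(q)$ and $\Lambda$ be the kernels of reduction modulo $q$ on $\Gamma$, $U^\pm(R)$ and $\mathrm{SL}_2(R)$ respectively. By Lemma 1, $u\approx1$ for all $u\in U^\pm(q)$. The next two sections show that $\Gamma(q)$ is small.

## 4. Reduction to $\mathrm{SL}_2$

Let $\alpha_i$, $\tau_i$ and $\omega_i$ be the simple roots, simple reflections and fundamental weights.

**Lemma 2.** *Every $g\in\Gamma(q)$ is at bounded distance from $\varphi_{\alpha_r}(\Lambda)\cdots\varphi_{\alpha_1}(\Lambda)$.*

*Proof.* Let $v_i$ be the highest weight vector of the integral Weyl module of highest weight $\omega_i$. Let $\Delta_i(g)$ be the coefficient of $v_i$ in $gv_i$. For $\mathrm{SL}_n$ these are the leading principal minors.

Over a field, $\Delta_i$ is nonzero at a point of the Bruhat cell $B^-\sigma B^+$ exactly when $\sigma\omega_i=\omega_i$. The open subscheme where all $\Delta_i$ are invertible is the big cell $U^-\times T\times U^+$, and there the $\Delta_i$ are coordinates on $T$.

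For a maximal ideal $\mathfrak p$ of $R$, define $\sigma_{\mathfrak p}$ by $g\bmod\mathfrak p\in B^-\sigma_{\mathfrak p}B^+$. Since $\Delta_i(g)\equiv1\pmod q$, only finitely many $\mathfrak p$ have $\sigma_{\mathfrak p}\ne1$, and none of these contains $q$.

*Step 1: make the $\Delta_i(g)$ pairwise coprime.* Given $i$, choose $t\in qR$ such that

* $t\equiv1\pmod{\mathfrak p}$ if $\sigma_{\mathfrak p}\tau_i$ is shorter than $\sigma_{\mathfrak p}$;
* $t\equiv0\pmod{\mathfrak p}$ for the other $\mathfrak p$ with $\sigma_{\mathfrak p}\ne1$.

Replace $g$ by $gx_{-\alpha_i}(t)$. By the multiplication rule for Bruhat cells, $\sigma_{\mathfrak p}$ becomes $\sigma_{\mathfrak p}\tau_i$ in the first case and is unchanged in the second. If it was $1$, it becomes $1$ or $\tau_i$.

A pass through $i=1,\dots,r$ therefore lowers the maximal length of the $\sigma_{\mathfrak p}$, if that length exceeds $1$. After at most $|\Phi^+|$ passes, all lengths are at most $1$. Equivalently, the $\Delta_i(g)$ are pairwise coprime. We have moved $g$ a bounded distance.

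*Step 2: make them equal to $1$.* Fix $i$. Right multiplication by $\left(\begin{smallmatrix}x&*\\y&*\end{smallmatrix}\right)_{\alpha_i}$ preserves $\Delta_j$ for $j\ne i$. It changes $a=\Delta_i(g)$ into $ax+by$, where $b\in qR$ is an off-diagonal matrix coefficient of $g$.

If $a\in\mathfrak p$, then $\sigma_{\mathfrak p}=\tau_i$. Then $gx_{-\alpha_i}(1)$ is in the big cell modulo $\mathfrak p$, so $a+b\notin\mathfrak p$. Hence $a$ is coprime to $b$, and so to $qb$. Solve $ax+by=1$ with $y\in qR$. Then $\left(\begin{smallmatrix}x&-b\\y&a\end{smallmatrix}\right)\in\Lambda$, and multiplying by its image makes $\Delta_i(g)=1$. Pairwise coprimality is preserved.

After doing this for $i=1,\dots,r$, we have $g\in U^-(q)U^+(q)$, so $g\approx1$. ∎

## 5. The groups $\varphi_\alpha(\Lambda)$ are small

**Lemma 3.** *Let $\alpha$ be a simple root, $A\in\Lambda$, and $u\in\Gamma$ a product of boundedly many root elements. Then $uA_\alpha u^{-1}\approx A_\alpha$.*

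*Proof.* By bi-invariance and (C2), we may assume $u=x_\gamma(t)$ with $\gamma\ne\pm\alpha$. Then $[A_\alpha,u]\in U^\pm(q)$ by (C1). ∎

Write $\{a,b\}_\alpha$ for $A_\alpha$, where $A\in\Lambda$ has first row $(a,qb)$. Two choices differ by a factor in $x_{-\alpha}(qR)$, so this is well defined up to $\approx$. Multiplying by $x_\alpha(qt)$, or conjugating by $x_{-\alpha}(-t)$, gives

$$\{a,b+ta\}_\alpha\approx\{a,b\}_\alpha\approx\{a+tqb,b\}_\alpha\qquad(t\in R).\tag{1}$$

In particular, $\{a,1\}_\alpha\approx\{1,1\}_\alpha\approx1$.

Fix adjacent simple roots $\alpha,\beta$. Put $k=-\langle\alpha,\beta^\vee\rangle$ and $l=-\langle\beta,\alpha^\vee\rangle$, so that $k,l\in\{1,2,3\}$. For $0\ne a\in R$, consider the matrices

$$M=\begin{pmatrix}s&a^ly\\z&s'\end{pmatrix}\in\Lambda\quad\text{with }y\in qR,\qquad\text{and put}\quad M^{(a)}=\begin{pmatrix}s&y\\a^lz&s'\end{pmatrix}.$$

These matrices $M$ form a group, on which $M\mapsto M^{(a)}$ and $M\mapsto s\bmod a$ are homomorphisms.

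**Lemma 4.** *Let $M$ be as above and $P=M^{(a)}$. For every $\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)\in\mathrm{SL}_2(R)$,*

$$P_\beta^{-1}\begin{pmatrix}a&b\\c&*\end{pmatrix}_{\!\alpha}M_\beta\;\approx\;\begin{pmatrix}a&bs^k\\cs'^k&*\end{pmatrix}_{\!\alpha}.\tag{2}$$

*If moreover $a$ is coprime to $q$ and $s\equiv1\pmod a$, then $M_\beta\approx P_\beta$.*

*Proof.* The last entry on the right of (2) lies in $R$, because $ss'\equiv1\pmod a$. We compute in $G(K)$, using

$$\begin{pmatrix}a&b\\c&*\end{pmatrix}_{\!\alpha}=x_{-\alpha}(c/a)\,h_\alpha(a)\,x_\alpha(b/a),\qquad M_\beta=x_{-\beta}(z/s)\,h_\beta(s)\,x_\beta(a^ly/s).$$

Move $x_\alpha(b/a)$ to the right through $M_\beta$. It commutes with the first factor, and the second turns it into $x_\alpha(bs^k/a)$. The third produces root elements for the roots $i\alpha+j\beta$ with $i,j\ge1$. Their parameters are integer multiples of

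$$(bs^k/a)^i(a^ly/s)^j=b^iy^j\,a^{lj-i}s^{ki-j}.$$

The reflections of $i\alpha+j\beta$ in $\alpha$ and in $\beta$ are positive roots. Hence $lj-i\ge0$ and $ki-j\ge0$, and the parameters lie in $qR$. Thus

$$x_\alpha(b/a)\,M_\beta\in M_\beta\,x_\alpha(bs^k/a)\,U^+(q).$$

The same computation with $P_\beta^{-1}=x_{-\beta}(-a^lz/s')\,h_\beta(s')\,x_\beta(-y/s')$ gives

$$P_\beta^{-1}\,x_{-\alpha}(c/a)\in U^-(q)\,x_{-\alpha}(cs'^k/a)\,P_\beta^{-1}.$$

Finally, $P_\beta^{-1}h_\alpha(a)M_\beta=h_\alpha(a)$. So the two sides of (2) differ by a left factor in $U^-(q)$ and a right factor in $U^+(q)$.

For the last assertion, apply (2) to $u=\left(\begin{smallmatrix}a&1\\-1&0\end{smallmatrix}\right)_\alpha$, which is a product of three root elements. Now $s\equiv s'\equiv1\pmod{aq}$, so the right side of (2) lies in $x_{-\alpha}(qR)\,u\,x_\alpha(qR)$. Hence $P_\beta\approx uM_\beta u^{-1}\approx M_\beta$ by Lemma 3. ∎

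**Lemma 5.** *For every simple root $\alpha$, the group $\varphi_\alpha(\Lambda)$ is small.*

*Proof.* Put $m=(4^d-1)(9^d-1)$, which is bounded. By (S2), it suffices to show that among any $km+1$ elements $\{a_i,b_i\}_\alpha$, two are at bounded distance.

*The first prime.* By (1) and Dirichlet's theorem, we may assume that the $b_i$ are non-associate primes not dividing $q$. Choose a prime $a\nmid q\prod b_i$ with $a\equiv1\pmod{qR}$ and $a\equiv a_i\pmod{b_iR}$ for all $i$. By (1), $\{a_i,b_i\}_\alpha\approx\{a,b_i\}_\alpha$.

The group $(\mathcal O/a)^\times$ is cyclic of order $n=|\mathrm N_{K/\mathbb Q}\,a|-1$. It has at most $km$ classes modulo $km$-th powers. So there are $i\ne j$ and $s\in\mathcal O$ with

$$b_j\equiv b_is^{km}\pmod a.$$

As $a$ is coprime to $qn$, we may take $s\equiv1\pmod{qn}$.

*The second prime.* Since $q$ is a cube, $q^2=q_0^l$ for an integer $q_0$. Write $n=n_1n_2$, with $n_1$ odd and $n_2$ a power of $2$. Choose a prime $c\nmid q$ with

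$$q_0ac\equiv1\pmod s,\qquad c\equiv2\pmod{n_1},\qquad c\equiv3\pmod{n_2}.$$

The order $n'$ of $(\mathcal O/c)^\times$ divides $(\mathrm N_{K/\mathbb Q}\,c)^2-1$. This integer is congruent to $4^d-1$ modulo $n_1$ and to $9^d-1$ modulo $n_2$. Hence $\gcd(n,n')$ divides $m$, and we can write $m=e+e'$ with $n\mid e$ and $n'\mid e'$.

*Comparison.* Put $s'=(1-q^2a^lc^l)/s\in\mathcal O$ and consider four matrices in $\Lambda$:

$$M=\begin{pmatrix}s&qa^l\\-qc^l&s'\end{pmatrix},\qquad P=M^{(a)}=\begin{pmatrix}s&q\\-qa^lc^l&s'\end{pmatrix},$$

$$\tilde M=\begin{pmatrix}s'&qc^l\\-qa^l&s\end{pmatrix},\qquad \tilde P=\tilde M^{(c)}=\begin{pmatrix}s'&q\\-qa^lc^l&s\end{pmatrix}.$$

The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ conjugates $M$ to $\tilde M$, and $\left(\begin{smallmatrix}1&0\\(s-s')/q&1\end{smallmatrix}\right)$ conjugates $P$ to $\tilde P$. Also $s^e\equiv1\pmod a$ and $s'^{\,e'}\equiv1\pmod c$. Apply Lemmas 3 and 4 directly to the powers of these matrices, so that the sizes of $e$ and $e'$ play no role. This gives

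$$M_\beta^{e}\approx P_\beta^{e},\qquad M_\beta^{e'}\approx\tilde M_\beta^{e'}\approx\tilde P_\beta^{e'}\approx P_\beta^{e'}.$$

Therefore $M_\beta^m\approx P_\beta^m$. Moreover $P_\beta^m\approx1$, because $P_\beta\approx\{s,1\}_\beta\approx1$ and $m$ is bounded.

The upper left entry of $M^m$ is congruent to $s^m$ modulo $a$. So (2), applied to $M^m$, and (1) give

$$\{a,b_i\}_\alpha\approx P_\beta^{-m}\{a,b_i\}_\alpha M_\beta^m\approx\{a,b_is^{km}\}_\alpha\approx\{a,b_j\}_\alpha.\qquad∎$$

## 6. The local groups

**Lemma 6.** *Let $\mathfrak o$ be the completion of $R$ at a maximal ideal. Then $w$ has bounded width in $G(\mathfrak o)$.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of $G$ over $\mathbb Z$, and let $D$ be its rank as a $\mathbb Z$-module. Normalise the absolute value by $|x|=[\mathfrak o:x\mathfrak o]^{-1}$, so that $|n|\ge n^{-d}$ for positive integers $n$. Write $x\ll y$ if $x/y$ is bounded.

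Give $\mathfrak o$ the Haar measure of mass $1$. Give $G(\mathfrak o)$ the Haar measure of the invariant volume form defined by a basis of $\mathfrak g$ [W, Ch. II]. The kernel of reduction modulo $\lambda\neq0$ then has volume $|\lambda|^D$ if $\lambda$ is not a unit, and the whole group has volume at most $1$.

Put $Y=w(G(\mathfrak o))$. Let $\lambda\mathfrak o$ be the smallest ideal such that $Y$ lies in the group

$$H=\{g\in G(\mathfrak o):\operatorname{Ad}g\equiv1\pmod\lambda\}.$$

Here $\lambda\ne0$, since $Y$ is not central. We show that $Y^{2D}$ fills a definite proportion of $H$.

*The volume of $H$.* The scheme-theoretic kernel of $\operatorname{Ad}$ is the centre of $G$ [Co, §3.3]. This is $\mu_2\times\mu_2$, or $\mu_n$ with $n\le r+1$. In a finite abelian group, the $n$-th power map has kernel and cokernel of the same order. So, by [Ne, II.5.8],

$$\#\mu_n(\mathfrak o/\lambda)\le[\mathfrak o^\times:(\mathfrak o^\times)^n]=\#\mu_n(\mathfrak o)/|n|\le n^{d+1}.$$

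Hence $\operatorname{vol}H\ll|\lambda|^D$.

*A polynomial map into $Y^{2D}$.* The root vectors $E_\gamma$ generate the Lie ring $\mathfrak g$, as $G$ is simply connected. By the minimality of $\lambda\mathfrak o$, there are $y\in Y$ and $\gamma\in\Phi$ such that $v=(\operatorname{Ad}y-1)E_\gamma$ is $\lambda$ times a primitive vector of $\mathfrak g\otimes\mathfrak o$.

The group $G(\mathbb Z)$ acts irreducibly on $\mathfrak g\otimes\mathbb C$. By Burnside's theorem, the $\mathbb Z$-span of $\operatorname{Ad}G(\mathbb Z)$ contains $\kappa\operatorname{End}(\mathfrak g)$ for a positive integer $\kappa=\kappa(\Phi)$. So the $\mathfrak o$-span of the $G(\mathbb Z)$-orbit of $v$ contains $\kappa\lambda(\mathfrak g\otimes\mathfrak o)$. By Nakayama's lemma, this span has a basis $\operatorname{Ad}(g_1)v,\dots,\operatorname{Ad}(g_D)v$ with $g_j\in G(\mathbb Z)$. Define

$$\Psi(t_1,\dots,t_D)=\prod_{j=1}^D g_j\,[y,x_\gamma(t_j)]\,g_j^{-1},\qquad S=\Psi(\mathfrak o^D)\subseteq Y^{2D}\subseteq H.$$

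The partial derivatives of $\Psi$ at $0$ are the chosen basis vectors. So the Jacobian $J=\det(\Psi^{-1}\partial_1\Psi,\dots,\Psi^{-1}\partial_D\Psi)$ satisfies $|J(0)|\ge|\kappa\lambda|^D$. In a fixed faithful representation, $J$ and the entries of $\Psi$ are polynomials of degree at most some $\nu=\nu(\Phi)$.

*The volume of $S$.* Points with $J\ne0$ are isolated in their geometric fibres. By Bézout's inequality, each fibre of $\Psi$ contains at most $\nu^D$ of them. The change of variables formula therefore gives

$$\int_{\mathfrak o^D}|J|\le\nu^D\operatorname{vol}S.$$

To bound the integral from below, put $\varepsilon=1/(2\nu)$. Let $f(t)=f(0)\prod_i(1-\theta_it)$ be a polynomial in one variable of degree at most $\nu$, factored over an algebraic closure. The set $\{t\in\mathfrak o:|1-\theta_it|<\varepsilon\}$ is empty if $|\theta_i|<1$. Otherwise its diameter, and hence its measure, is at most $\varepsilon$. Thus

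$$\int_{\mathfrak o}|f|\ge\tfrac12\varepsilon^\nu|f(0)|,$$

and this is trivially true when $f(0)=0$. Applying it to $J$ one variable at a time, we obtain

$$\operatorname{vol}H\ll|\lambda|^D\ll|J(0)|\ll\int_{\mathfrak o^D}|J|\ll\operatorname{vol}S.$$

Among more than $\operatorname{vol}H/\operatorname{vol}S$ elements of $H$, there are two, $g$ and $h$, with $gS\cap hS\ne\varnothing$. Then $g^{-1}h\in Y^{4D}$. By (S2), $H$ is small for the metric defined by $Y$. Since $\langle Y\rangle\subseteq H$, (S3) finishes the proof. ∎

## 7. Proof of the theorem

By Lemmas 2 and 5 and (S1), $\Gamma(q)$ is small.

Let $L$ be the bound in Lemma 6, and let $g\in\langle X\rangle$. Over each local factor of the finite ring $R/qR$, the image of $g$ is a product of $L$ values of $w^{\pm1}$. Inserting factors $w(1,\dots,1)=1$, we can write it in the fixed form

$$\prod_{j=1}^Lw(\mathbf a_j)\,w(\mathbf b_j)^{-1}.$$

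By the Chinese remainder theorem, the image of $g$ in $G(R/qR)$ has this form too.

A simply connected Chevalley group over a finite ring is generated by root elements. So the tuples $\mathbf a_j,\mathbf b_j$ lift to $\Gamma$, and

$$\langle X\rangle\subseteq X^{2L}\,\Gamma(q).$$

The right side is small by (S1). By (S3), the width of $w$ in $\Gamma$ is bounded, that is, at most $C_\Phi^{\,d}$. ∎
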